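\documentclass[a4paper,12pt]{article}
\usepackage[round]{natbib}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\X}{\mathsf X}
\newcommand{\Y}{\mathsf Y}
\newcommand{\s}{\mathsf s}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\title{Spectral zeros of strongly mixing random fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract} A stationary field on $\Z^d$ is {\it strongly mixing} if its restrictions to any two distant sets are almost independent. A Gaussian field has this property when its spectral density $\s$ is continuous and positive, and we study what happens when $\s$ vanishes. We prove that the zero sets which occur are exactly the real algebraic subsets of the torus; for vector fields, the kernel of $\s$ is the kernel of a matrix trigonometric polynomial. Near each zero, $\s$ is asymptotically a homogeneous polynomial of even degree. We obtain necessary and sufficient conditions for mixing when the zeros are isolated and round, when they form a non-degenerate hypersurface, and for matrix densities of constant rank. As a consequence, a Gaussian field on $\Z^2$ with exponentially decaying covariance and trivial tail need not be strongly mixing, and for $d\geqslant 2$ no local condition on $\s$ can characterise mixing.

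\section*{Introduction}

The strong mixing condition was introduced by \cite{Ros56} as a hypothesis for the central limit theorem. \cite{KR60} showed that for a stationary Gaussian sequence it only involves linear correlations, and that it holds if the spectral density $\s$ is continuous and positive. Zeros of $\s$ are more delicate. After work of Ibragimov (see \citealp[Chapter V]{IR78}), the question was settled by \cite{HS67} and \cite{Sar72}: the past and the distant future decorrelate if and only if
\begin{align}\label{eq:HS}
\s=|P|^2e^{v+\tilde w},
\end{align}
where $P$ is a trigonometric polynomial, $v,w$ are real and continuous, and $\tilde w$ is the conjugate function of $w$.

A field $\X=\{\X_m;m\in\Z^d\}$ has no past and future. Following \cite{Ros72,Ros85}, it is called {\it strongly mixing} if $\alpha(n)\to0$, where
\begin{align}\label{eq:alpha}
\alpha(n)=\sup\big|\mathbf P(E\cap F)-\mathbf P(E)\mathbf P(F)\big|,
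\end{align}
the supremum being over $E\in\sigma(\X_m;m\in A)$, $F\in\sigma(\X_m;m\in B)$ and over all sets $A,B\subset\Z^d$ at distance at least $n$. The two sets may be interlaced. Rosenblatt proved that a continuous positive density is still sufficient for Gaussian fields, and \cite{Bra92} proved that continuity is necessary. What remains is to understand the zeros. For sequences this is asked by \citet[Questions 8 and 9]{Bra05}, and a characterisation is given by \citet[Section 20]{Zhao26}. In dimension $d\geqslant2$, the zeros may form curves or surfaces, outer factorisation is no longer available, and to our knowledge it was not known which zero sets can occur. Vanishing densities are far from exotic: they describe hyperuniform systems and fields obeying a conservation law.\\

{\bf Algebraicity of the zeros.} A closed set $Z\subset\T^d$ is {\it algebraic} if it is the zero set of a trigonometric polynomial. We prove that the zero sets of spectral densities of strongly mixing fields are exactly the algebraic sets (Theorem \ref{thm:global}). No regularity is assumed and the field need not be Gaussian. For vector fields, the whole family of kernels $\ker\s(u)$ is algebraic. In other words, a mixing field has the same degeneracies as some finitely dependent field. We also show that at each zero, $\s$ is asymptotically a homogeneous polynomial of even degree (Theorem \ref{thm:local}). These two statements replace the factor $|P|^2$ in \eqref{eq:HS}.

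{\bf Necessary and sufficient conditions.} We prove converse statements in three situations. If the zeros are finitely many and $\s$ vanishes at comparable rates in all directions, the local condition characterises mixing (Theorem \ref{thm:isolated}). If $\s$ vanishes non-degenerately on a hypersurface, it is mixing if and only if $\s=|P|^2g$ with $g$ continuous and positive (Theorem \ref{thm:manifold}). If $\s$ is a matrix of constant rank, algebraicity of the kernel characterises mixing (Theorem \ref{thm:rank}). We do not obtain a criterion valid for all densities; the cases left open are listed in Section \ref{sec:literature}.

{\bf Decay of correlations is not enough.} In dimension $1$, a non-zero real analytic density is always of the form \eqref{eq:HS}. In dimension $2$, we exhibit a moving average of Gaussian white noise, with exponentially decaying coefficients and trivial tail, such that $\alpha(n)=1/4$ for every $n$. Near each point of the torus, its density coincides with the density of a strongly mixing field.\\

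{\bf Waves of zero variance.} The proof of algebraicity rests on the following observation. A finite sum $w$ of plane waves with frequencies in the zero set $Z$ defines a linear statistic whose variance is negligible with respect to the volume. Such a sum is almost periodic, so any pattern that it draws on a finite set $D$ is almost repeated on a positive density of translates of $D$. Given two statistics $a$ and $b$, with $a=w$ on a neighbourhood $D$ of the support of $b$, we place copies of both at all these translates and subtract $w$ once. This erases $a$ around every copy of $b$ at no cost, so the mixing inequality applies to $a$ and $b$ although their supports overlap. By duality, the available patterns are those annihilated by the trigonometric polynomials vanishing on $Z$. They include the plane waves of the Zariski closure of $Z$, which must then have negligible variance too.\\

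The paper is organised as follows. Section \ref{sec:spectral} relates \eqref{eq:alpha} to the spectral density. Section \ref{sec:main} states the results and compares them with earlier work. Section \ref{sec:appli} treats Gaussian fields, hyperuniform fields and linear filters. The proofs are in Section \ref{sec:proofs}.

\section{Spectral density and mixing coefficients}\label{sec:spectral}

Let $\T=\R/2\pi\Z$. Integrals on $\T^d$ are taken with respect to the Haar probability, and functions on $\T^d$ are also seen as periodic functions on $\R^d$. Distances in $\Z^d$ refer to $|m|=\max_i|m_i|$, and $\|\xi\|$ is the Euclidean norm. We write $e_u(m)=e^{i\langle m,u\rangle}$, and $\one_L$ for the indicator of $\{|m|\leqslant L\}$.

\subsection{Wide-sense stationary fields}

Let $\X$ be a centred wide-sense stationary field with values in $\C^\nu$; it is {\it scalar} if $\nu=1$. For $a:\Z^d\to\C^\nu$ with finite support, put $\X(a)=\sum_{m,i}a_i(m)\X_{m,i}$ and $\hat a(u)=\sum_ma(m)e^{-i\langle m,u\rangle}$. Define
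\[
Q(a,b)=\mathbf E\big[\X(a)\overline{\X(b)}\big],\qquad\|a\|_\s=Q(a,a)^{1/2}.
\]
Let $\rho(n)\in[0,1]$ be the smallest constant such that
\begin{align}\label{eq:rho}
|Q(a,b)|\leqslant\rho(n)\|a\|_\s\|b\|_\s
\end{align}
whenever the supports of $a$ and $b$ are at distance at least $n$.

\begin{definition}
The field $\X$ is {\it mixing} if $\rho(n)\to0$.
\end{definition}

A scalar mixing field has a continuous spectral density \citep{Bra92}, and this extends to vector fields by polarisation. We therefore assume throughout that
\[
Q(a,b)=\int_{\T^d}\hat b(u)^*\,\s(u)\,\hat a(u)\,du
\]
for a {\it continuous} function $\s$ with values in the non-negative Hermitian $\nu\times\nu$ matrices, and we say indifferently that $\X$ or $\s$ is mixing. Translating $\s$ amounts to modulating $a$ and $b$, and does not change $\rho(n)$.

For $u,u'\in\T^d$, $v,v'\in\C^\nu$ and a fixed integer $n\geqslant0$, we have
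\begin{align}\label{eq:waves}
\lim_{L\to\infty}\frac{Q(ve_u\one_{L+n},\,v'e_{u'}\one_L)}{(2L+1)^d}=\one_{\{u=u'\}}\,v'^*\s(u)v.
\end{align}
If $\s$ is a trigonometric polynomial, the numerator is a geometric sum up to $O(L^{d-1})$ terms. The general case follows by uniform approximation, since $|Q(a,b)|\leqslant\|\s\|_\infty\|a\|_{\ell^2}\|b\|_{\ell^2}$.

\subsection{Gaussian and strictly stationary fields}

For a real Gaussian field, $\alpha(n)\leqslant\rho(n)\leqslant2\pi\alpha(n)$ by \cite{KR60}, so mixing and strong mixing coincide. For any strictly stationary field with $d\geqslant2$, \cite{Bra93} proved that $\alpha(n)\to0$ implies the convergence to $0$ of the maximal correlation between sets at distance $n$. If the variance is finite, this implies $\rho(n)\to0$. Hence the necessary conditions below apply to all strongly mixing fields with finite variance in dimension $d\geqslant 2$, and the sufficient conditions give strong mixing for Gaussian fields.

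\section{Zeros of mixing spectral densities}\label{sec:main}

\subsection{Global necessary condition}

A {\it polynomial matrix} is a matrix with $\nu$ columns and finitely many rows, whose entries are trigonometric polynomials on $\T^d$.

\begin{theorem}\label{thm:global}
If $\rho(n)<1$ for some $n$, there is a polynomial matrix $A$ such that
\begin{align}\label{eq:kernel}
\ker\s(u)=\ker A(u),\qquad u\in\T^d.
\end{align}
In particular, the zero set of a scalar mixing density is algebraic.
\end{theorem}

The proof is in Section \ref{sec:prf-global}. Conversely, $A^*A$ is the spectral density of a finite moving average of white noise. The zero set of a real field is symmetric under $u\mapsto-u$, and a symmetric set $\{P=0\}$ is the zero set of the even density $|P(u)|^2+|P(-u)|^2$. This gives a complete description.

\begin{corollary}\label{cor:zero-sets}
Let $d\geqslant2$. A set $Z\subset\T^d$ is the zero set of the continuous spectral density of a real, strictly stationary, strongly mixing field with finite variance if and only if $Z$ is symmetric and algebraic.
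\end{corollary}

\subsection{Local necessary condition}

Let $\s$ be scalar. For a zero $z$ of $\s$ and $r>0$, put
\[
M_z(r)=\max_{\|\xi\|\leqslant r}\s(z+\xi).
\]

\begin{definition}
The zero $z$ is {\it polynomial of order $2k$}, where $k\geqslant1$ is an integer, if $M_z(r)>0$ for all $r>0$ and there are real homogeneous polynomials $p_r$ of degree $2k$ such that
\begin{align}\label{eq:poly-zero}
\sup_{\|\xi\|\leqslant r}|\s(z+\xi)-p_r(\xi)|=o(M_z(r)),\qquad r\to0.
\end{align}
\end{definition}

The polynomial $p_r$ may drift slowly with $r$. Note that \eqref{eq:poly-zero} implies
\begin{align}\label{eq:rv}
M_z(r/2)/M_z(r)\to4^{-k},\qquad r\to0.
\end{align}

\begin{theorem}\label{thm:local}
If $\s\not\equiv0$ is scalar and mixing, every zero of $\s$ is polynomial.
\end{theorem}

The proof is in Section \ref{sec:prf-local}.

\subsection{Necessary and sufficient conditions}

Call a zero $z$ {\it round} if $\s(z+\xi)\geqslant cM_z(\|\xi\|)$ for some $c>0$ and all small $\xi$. This holds for instance if $\s(z+\xi)$ is comparable to an increasing function of $\|\xi\|$.

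\begin{theorem}\label{thm:isolated}
Let $\s$ be scalar with finitely many zeros, all of them round. Then $\s$ is mixing if and only if all its zeros are polynomial.
\end{theorem}

The proof is in Section \ref{sec:prf-isolated}. No differentiability is required, and the criterion is not preserved by comparability.

\begin{example}
Let $\s$ be positive outside $0$. If $\s(u)=\|u\|^2\log(1/\|u\|)$ near $0$, then $\s$ is mixing, although it is not comparable to any trigonometric polynomial. If $d=2$ and $\s(u)=(u_1^4+u_2^4)/(u_1^2+u_2^2)$ near $0$, then $\s$ is not mixing, although it is comparable to $2-\cos u_1-\cos u_2$.
\end{example}

We turn to zero sets of positive dimension. Say that a scalar $\s$ {\it vanishes non-degenerately in codimension $c$} if $\s$ is $\mathcal C^2$, its zero set $Z$ is a non-empty $\mathcal C^1$ submanifold of codimension $c$, and its Hessian has rank $c$ at every point of $Z$. Since $\nabla\s=0$ on $Z$, the kernel of the Hessian is then the tangent space.

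\begin{theorem}\label{thm:manifold}
Assume that $\s$ vanishes non-degenerately in codimension $c$.
\begin{itemize}
\item[(i)] If $Z$ is the common zero set of finitely many real trigonometric polynomials whose gradients span the normal space at each point of $Z$, then $\s$ is mixing.
\item[(ii)] If $c=1$, then $\s$ is mixing if and only if $\s=|P|^2g$, with $P$ a trigonometric polynomial and $g$ continuous and positive.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:rank}
A matrix density $\s$ of constant rank is mixing if and only if \eqref{eq:kernel} holds for some polynomial matrix $A$.
\end{theorem}

Both are proved in Sections \ref{sec:prf-suff} and \ref{sec:prf-hyper}.

\subsection{Comparison with the literature}\label{sec:literature}

\begin{itemize}
\item Rosenblatt's sufficient condition is the full rank case of Theorem \ref{thm:rank}. The sufficiency parts of Theorems \ref{thm:manifold} and \ref{thm:rank} use the same polynomial approximation as \cite{KR60} and \cite{Ros85}. The new content of these two theorems is the necessity.

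\item For $d=1$, proper algebraic sets are finite and polynomial zeros are round, so Theorems \ref{thm:global}--\ref{thm:isolated} give a full criterion for scalar sequences. Sequences are treated by \cite{Zhao26}, and we claim no novelty in that case. The even order of the zeros in dimension $1$, and its study by rescaling, are due to Ibragimov \citep[Chapter V]{IR78}.

\item \cite{Che92} gives spectral criteria for the decorrelation of two opposite half-planes of $\Z^2$. That condition concerns the slices of $\s$ in one direction and is weaker than mixing.

\item The orthogonal complement in $L^2(\s)$ of the exterior of a box consists of the functions $q/\s$, with $q$ a trigonometric polynomial of $L^2(\s^{-1})$. This duality goes back to \cite{Kol41}, see \cite{Roz67}, and is given on $\Z^d$ by \cite{LR24}. We use it in Example \ref{ex:ovals} and in Section \ref{sec:prf-local}. It does not imply Theorem \ref{thm:global}, as Examples \ref{ex:ovals} and \ref{ex:curve} show.

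\item The proof of Theorem \ref{thm:local} combines transference in the style of \cite{dL65} with the principle of \cite{Pee59} that local operators are differential operators. The use of a Remez inequality on cubes in Lemma \ref{lm:bilinear} is familiar from the Logvinenko--Sereda theorem, see \cite{Kov01}.
\end{itemize}

We do not know a necessary and sufficient condition for general degenerate zeros, for manifolds of codimension $c\geqslant2$ which are algebraic but fail the assumption of Theorem \ref{thm:manifold}(i), or for general matrix densities of varying rank.

\section{Applications}\label{sec:appli}

\subsection{Gaussian fields with fast decay of correlations}

If a real Gaussian field has $\rho(n)=1$, it has arbitrarily well correlated linear statistics on sets at distance $n$. Their signs show that $\alpha(n)=1/4$, the largest possible value.

\begin{corollary}\label{cor:counter}
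There is a real stationary Gaussian field on $\Z^2$, with exponentially decaying covariance and trivial tail $\sigma$-field, such that $\alpha(n)=1/4$ for all $n$. Each point of $\T^2$ has a neighbourhood on which its spectral density coincides with a mixing density.
\end{corollary}

This is established by the following example.

\begin{example}\label{ex:ovals}
Define
\[
h_\pm(u)=\cos u_1+\cos u_2\mp\sqrt{1+(\cos u_1-\cos u_2)^2},\qquad\s=h_+^2.
\]
The function $h_+$ is even and real analytic, so the field is a real moving average of white noise with exponentially decaying coefficients. We have
\[
h_+h_-=P:=4\cos u_1\cos u_2-1.
\]
The zero set of $P$ consists of two disjoint ovals: $\{h_+=0\}$ around $(0,0)$, and $\{h_-=0\}$ around $(\pi,\pi)$. With $x=e^{iu_1}$ and $y=e^{iu_2}$,
\[
xyP=(x^2+1)y^2-xy+(x^2+1).
\]
This quadratic in $y$ has coprime coefficients, and its discriminant $x^2-4(x^2+1)^2$ has four simple roots, so $P$ is irreducible. By B\'ezout's theorem, a trigonometric polynomial vanishing on the first oval is a multiple of $P$, and thus vanishes on the second. So $\{\s=0\}$ is not algebraic, and $\rho(n)=1$ for all $n$ by Theorem \ref{thm:global}.

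Near the first oval, $\s=P^2h_-^{-2}$ with $h_-\neq0$, and elsewhere $\s>0$. The local statement of Corollary \ref{cor:counter} therefore follows from Lemma \ref{lm:suff} below.

Finally, $P\in L^2(\s^{-1})$. For every trigonometric polynomial $q$, the function $Pq/\s\in L^2(\s)$ is orthogonal to all but finitely many characters. These functions are dense in $L^2(\s)$: if $\varphi$ is orthogonal to all of them, the integrable function $\varphi P$ has zero Fourier coefficients. Hence $\bigcap_L\overline{\rm span}\{\X_m;|m|>L\}=\{0\}$, which for a Gaussian field means that the tail is trivial.
\end{example}

Mixing can also fail when nothing at all can be interpolated from outside a finite set.

\begin{example}\label{ex:curve}
On $\T^4$, let $\s(u)=3-\cos(u_2-\sin u_1)-\cos u_3-\cos u_4$. This function is entire, so the covariance decays faster than any exponential. It vanishes non-degenerately on the curve $Z=\{u_2=\sin u_1,\ u_3=u_4=0\}$, of codimension $3$, so $\s^{-1}$ is integrable and the field is minimal in the sense of \cite{Kol41}. If a trigonometric polynomial $q$ vanishes on $Z$, write $q(u_1,u_2,0,0)=\sum_lq_l(u_1)e^{ilu_2}$. Then $\sum_lq_l(u_1)e^{il\sin u_1}=0$ for all $u_1\in\C$, and letting $u_1\to-i\infty$ shows that every $q_l$ is zero. So $q$ vanishes on $\{u_3=u_4=0\}$, the set $Z$ is not algebraic, and $\alpha(n)=1/4$ for all $n$.
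\end{example}

\subsection{Hyperuniform fields}

A scalar field with continuous density is {\it hyperuniform} if $\s(0)=0$, with exponent $\gamma>0$ if $\s(u)$ is comparable to $\|u\|^\gamma$ near $0$. Theorem \ref{thm:local} and \eqref{eq:rv} give the following.

\begin{corollary}
The hyperuniformity exponent of a mixing field, when it exists, is an even integer.
\end{corollary}

Similarly, consider the determinantal process on $\Z^d$ whose symbol is the indicator of $\Omega\subset\T^d$, with $0<|\Omega|<1$. Its density $\s(u)=\frac12|\Omega\,\triangle\,(\Omega+u)|$ vanishes at $0$ and is subadditive. Thus $M_0(r)\leqslant2M_0(r/2)$, which contradicts \eqref{eq:rv}. None of these processes is mixing.

\subsection{Linear filters}

Let $\X$ be scalar with positive density, and let $\Y$ be obtained from $\X$ by a filter with continuous transfer function $h$. The pair $(\X,\Y)$ then has density $\s\,(1,h)^*(1,h)$.

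\begin{corollary}
The pair $(\X,\Y)$ is mixing if and only if $h=p/q$, where $p,q$ are trigonometric polynomials and $q$ has no zero on $\T^d$.
\end{corollary}

\begin{proof}
The density has rank $1$ and kernel $\{v_1+hv_2=0\}$, so Theorem \ref{thm:rank} applies. If $h=p/q$, take $A=(q,p)$. Conversely, \eqref{eq:kernel} gives $A_{j2}=hA_{j1}$ for every row $j$, and the first column of $A$ never vanishes. Take $q=\sum_j|A_{j1}|^2$ and $p=\sum_j\overline{A_{j1}}A_{j2}$.
\end{proof}

\section{Proofs}\label{sec:proofs}

\subsection{Null waves and free sequences}

A {\it null wave} is a finite sum $w=\sum_jv_je_{u_j}$ with $\s(u_j)v_j=0$ for all $j$. Let $\mathcal I$ be the set of row vectors of trigonometric polynomials $q(u)=\sum_mq_me^{i\langle m,u\rangle}$ such that
\[
\s(u)v=0\ \Longrightarrow\ q(u)v=0,\qquad u\in\T^d,\ v\in\C^\nu.
\]
It is a module over the ring $\mathcal R$ of trigonometric polynomials. For scalar $\s$, it is the ideal of those which vanish on the zero set. Call a sequence $w:\Z^d\to\C^\nu$ {\it free} if $\sum_mq_mw(m)=0$ for all $q\in\mathcal I$.

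\begin{lemma}\label{lm:free}
Let $a,b$ have finite support, and let $D$ be the set of points at distance less than $n$ from the support of $b$. If $a$ coincides on $D$ with a free sequence, then
\[
|Q(a,b)|\leqslant\rho(n)\|a\|_\s\|b\|_\s.
\]
\end{lemma}

\begin{proof}
We have $\sum_mq_m\,ve_u(m)=q(u)v$. So a linear form on $(\C^\nu)^D$ which annihilates the restrictions of all null waves is given by an element of $\mathcal I$, and it annihilates the restrictions of free sequences. By finite-dimensional duality, $a$ coincides on $D$ with a null wave $w=\sum_jv_je_{u_j}$.

Let $\delta>0$. Below, implicit constants depend on $a,b,w,n$ and $\s$, but not on $\delta$ or $L$. Choose a matrix trigonometric polynomial $P$ with $\|\s-P\|_\infty\leqslant\delta$. Choose an integer $K$ larger than the degree of $P$ plus the diameter of $D\cup{\rm supp}(a)$.

Apply the pigeonhole principle to the phases $(e_{u_j}(t))_j$ for $t\in K\Z^d\cap[0,L]^d$, and subtract one element of the most populated class from all its elements. This gives $c_\delta>0$ and, for every $L$, a set $T\subset K\Z^d\cap[-L,L]^d$ such that
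\[
\#T\geqslant c_\delta L^d,\qquad|e_{u_j}(t)-1|\leqslant\delta\quad\text{for all }t\in T\text{ and all }j.
\]
Put $a_T=\sum_{t\in T}a(\cdot-t)$ and $b_T=\sum_{t\in T}b(\cdot-t)$. By the choice of $K$, distinct translates have disjoint supports and are orthogonal for the form associated with $P$. Hence
\begin{align}\label{eq:copies}
Q(a_T,b_T)=\#T\,\big(Q(a,b)+O(\delta)\big),
\end{align}
and the same holds for the pairs $(a,a)$ and $(b,b)$.

Let $w_L=w\one_{2L}$. By \eqref{eq:waves}, $\|w_L\|_\s=o(L^{d/2})$. For large $L$, $t\in T$ and $m\in D+t$, we have
\[
a_T(m)-w_L(m)=w(m-t)-w(m)=O(\delta).
\]
So the sequence $e=(a_T-w_L)\one_{D+T}$ satisfies $\|e\|_\s=O(\delta\sqrt{\#T})$. Now $a_T-w_L-e$ vanishes on $D+T$, so its support is at distance at least $n$ from that of $b_T$. By \eqref{eq:rho} and the Cauchy--Schwarz inequality,
\[
|Q(a_T,b_T)|\leqslant\rho(n)\|a_T\|_\s\|b_T\|_\s+2\big(\|w_L\|_\s+\|e\|_\s\big)\|b_T\|_\s.
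\]
Divide by $\#T$, use \eqref{eq:copies}, and let $L\to\infty$, then $\delta\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:global}}\label{sec:prf-global}

The ring $\mathcal R$ is Noetherian, so the submodule $\mathcal I\subset\mathcal R^\nu$ is generated by the rows of a polynomial matrix $A$. By definition, $\ker\s(u)\subset\ker A(u)$.

Conversely, let $A(u)v=0$. Then $q(u)v=0$ for all $q\in\mathcal I$, which means that $ve_u$ is free. Apply Lemma \ref{lm:free} to $a=ve_u\one_{L+n}$ and $b=ve_u\one_L$, divide by $(2L+1)^d$, and use \eqref{eq:waves}. We get
\[
v^*\s(u)v\leqslant\rho(n)\,v^*\s(u)v.
\]
Since $\rho(n)<1$ and $\s(u)$ is non-negative, $\s(u)v=0$. \qed

\subsection{Proof of Theorems \ref{thm:rank} and \ref{thm:manifold}(i)}\label{sec:prf-suff}

\begin{lemma}\label{lm:suff}
Assume that $\s=A^*gA$, where $A$ is a polynomial matrix, $g$ is a continuous matrix function, and $A^*A\leqslant C\s$. Then $\s$ is mixing.
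\end{lemma}

\begin{proof}
Let $g'$ be a matrix trigonometric polynomial with $\|g-g'\|_\infty\leqslant\eps$. If the distance between the supports of $a$ and $b$ exceeds the degree of $A^*g'A$, then
\[
|Q(a,b)|=\Big|\int(A\hat b)^*(g-g')A\hat a\Big|\leqslant\eps\|A\hat a\|_{L^2}\|A\hat b\|_{L^2}\leqslant C\eps\|a\|_\s\|b\|_\s.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rank}]
The necessity is Theorem \ref{thm:global}. If \eqref{eq:kernel} holds, $A$ has constant rank, so its Moore--Penrose inverse $A^+$ is continuous. As $A^+A$ is the orthogonal projection onto $(\ker\s)^\perp$, we have $\s=A^*gA$ with $g=(A^+)^*\s A^+$. The smallest non-zero eigenvalue of $\s$ is bounded below by compactness, so $A^*A\leqslant C\s$ and Lemma \ref{lm:suff} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:manifold}(i)]
Let $A$ be the column of the given polynomials $q_j$. Near a point of $Z$, select $c$ of them with independent gradients, and use them as the last coordinates $y$ of a smooth chart $(x,y)$. Since $Z\subset\{y=0\}$ and the dimensions agree, $Z=\{y=0\}$ locally. Taylor's formula gives
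\begin{align}\label{eq:taylor}
\s(x,y)=\sum_{i,j}y_iy_j\int_0^1(1-t)\,\partial_{y_i}\partial_{y_j}\s(x,ty)\,dt.
\end{align}
The matrix of coefficients is continuous, and positive definite near the point. Every $q_j$ is $O(\|y\|)$, so $A^*A\leqslant C\s$ locally. Outside $Z$, we have $\s=A^*(\s/A^*A)A$. A partition of unity gives the hypothesis of Lemma \ref{lm:suff}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:manifold}(ii)}\label{sec:prf-hyper}

The sufficiency is Lemma \ref{lm:suff}. For the necessity, we need to control the second derivatives of the elements of $\mathcal I$.

\begin{lemma}\label{lm:jet}
Let $\s$ be scalar, mixing and $\mathcal C^2$, and let $\s(z)=0$. Some $q\in\mathcal I$ has the same Taylor polynomial of order $2$ as $\s$ at $z$.
\end{lemma}

\begin{proof}
We may take $z=0$. The Taylor polynomial of $\s$ is then a quadratic form $H$. If the claim fails, there is a polynomial $\beta$ of degree at most $2$ such that the functional $F\mapsto\beta(-i\nabla)F(0)$ vanishes on $\mathcal I$ and equals $1$ on $\s$. Its value at $q$ is $\sum_mq_m\beta(m)$, so the sequence $\beta$ is free. Let $\beta_2$ be the quadratic part of $\beta$. We have
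\[
H(-i\nabla)\beta_2=\beta_2(-i\nabla)H=1.
\]
Choose real $\phi,\psi\in\mathcal C_c^\infty(\R^d)$ with $\int\psi=1$ and $\phi=1$ near the support of $\psi$. Put
\[
a_R(m)=R^{-2}\beta(m)\phi(m/R),\qquad b_R(m)=\psi(m/R).
\]
By Poisson summation, $R^{-d}\hat a_R(\xi/R)$ and $R^{-d}\hat b_R(\xi/R)$ converge as $R\to\infty$ to the Fourier transforms of $\beta_2\phi$ and $\psi$. On $[-\pi R,\pi R]^d$, they are bounded by $C_N(1+\|\xi\|)^{-N}$ for every $N$, uniformly in $R$. Also $R^2\s(\xi/R)\to H(\xi)$, and $R^2\s(\xi/R)\leqslant C\|\xi\|^2$. Dominated convergence and Plancherel's formula give
\[
R^{2-d}Q(a_R,b_R)\to\int_{\R^d}\psi\,H(-i\nabla)(\beta_2\phi)=1,
\]
while $R^{2-d}\|a_R\|_\s^2$ and $R^{2-d}\|b_R\|_\s^2$ stay bounded. For each $n$, Lemma \ref{lm:free} applies to $a_R,b_R$ when $R$ is large. Thus $1\leqslant C\rho(n)$ for all $n$, a contradiction.
\end{proof}

Assume now that $\s$ is mixing and vanishes non-degenerately on the hypersurface $Z$. By Theorem \ref{thm:global}, the common zero set of $\mathcal I$ is $Z$; in particular $\mathcal I\neq\{0\}$. The ring $\mathcal R$ is a unique factorisation domain, whose units are the non-zero monomials. Two coprime elements define a complex variety of dimension at most $d-2$, so they cannot both vanish on a {\it piece} of $Z$, by which we mean a non-empty relatively open subset. Also, if a finite product vanishes on a piece, one of its factors vanishes on a smaller piece.

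Consider the irreducible elements which vanish on some piece of $Z$. Each of them divides every element of $\mathcal I$, so they are finitely many up to units. Let $P$ be their product, without repetition. Factorising a non-zero element of $\mathcal I$ shows that $P$ vanishes on a dense subset of $Z$. Hence
\[
\mathcal I=P\mathcal R,\qquad Z=\{P=0\}.
\]

The gradient of $P$ does not vanish identically on any piece. Otherwise an irreducible factor $P_1$ would divide every $\partial_jP$, hence every $\partial_jP_1$, because $P$ is square-free. Comparing Newton polytopes, each $\partial_jP_1$ would be a constant multiple of $P_1$, so $P_1$ would be a monomial, which is absurd.

Since $\mathcal I$ is stable under conjugation, $\overline P=\omega e^{i\langle m,u\rangle}P$ for some $m\in\Z^d$ and $|\omega|=1$. So $\tilde P=\sqrt\omega\,e^{i\langle m,u\rangle/2}P$ is a real analytic function on $\R^d$ with real values, the same modulus as $P$, and zero set $Z$.

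We claim that $\nabla\tilde P\neq0$ on $Z$. Suppose that $\nabla\tilde P(z)=0$ for some $z\in Z$. The polynomial of Lemma \ref{lm:jet} is a multiple of $P$, so the Hessian of $\tilde P$ at $z$ is a non-zero multiple of that of $\s$. We may assume that the factor is positive. Take orthonormal coordinates $(x,y)$ centred at $z$, with $y$ normal to $Z$. For small $\delta>0$, and then for $x$ close enough to $0$, the function $y\mapsto\tilde P(x,y)$ is strictly convex on $[-\delta,\delta]$ and positive at both ends. It has exactly one zero there, because $Z$ is locally a graph. It is therefore non-negative. Hence $\nabla\tilde P$, and so $\nabla P$, vanishes on a piece of $Z$, a contradiction.

Thus $\tilde P$ can be used as the coordinate $y$ in \eqref{eq:taylor}. It follows that $\s/|P|^2$ extends to a continuous positive function. \qed

\subsection{Proof of Theorem \ref{thm:local}}\label{sec:prf-local}

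We take $z=0$ and write $M=M_0$, and $B_r$ for the ball of radius $r$ centred at $0$.

{\bf Step 1: the zero has finite order.} Choose $n$ with $\rho(n)<1$. The constant $1$ is not in the closed span in $L^2(\s)$ of the characters with $|m|\geqslant n$. Let $\varphi\neq0$ be orthogonal to this span. Then $q=\varphi\s$ is integrable with finitely many non-zero Fourier coefficients, so it is a non-zero trigonometric polynomial. By the Cauchy--Schwarz inequality, $\int_{B_r}|q|\leqslant C(r^dM(r))^{1/2}$ for $r\leqslant1$. As $q$ vanishes to finite order at $0$, $M(r)$ is bounded below by a power of $r$. We can therefore fix an integer $N\geqslant1$ such that, with $\gamma=N-1/2$,
\[
F(r):=M(r)/r^\gamma\to\infty,\qquad r\to0.
\]

{\bf Step 2: transference.} Let $\phi,\psi\in\mathcal C^\infty(\T)$ have supports at distance $\delta>0$, with Fourier coefficients $\phi_l,\psi_l$. Let $u,h\in\R^d$ satisfy $n\sum_i|h_i|<\delta$, and write $\s_l=\s(u+lh)$ for $l\in\Z$. Then
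\begin{align}\label{eq:transfer}
\Big|\sum_l\phi_l\overline{\psi_l}\,\s_l\Big|\leqslant\rho(n)\Big(\sum_l|\phi_l|^2\s_l\Big)^{1/2}\Big(\sum_l|\psi_l|^2\s_l\Big)^{1/2}.
\end{align}
Indeed, the sequences $\phi(\langle\cdot,h\rangle)e_u\one_L$ and $\psi(\langle\cdot,h\rangle)e_u\one_L$ have supports at distance at least $n$. If the points $u+lh$ are distinct in $\T^d$, we obtain \eqref{eq:transfer} from \eqref{eq:rho} and \eqref{eq:waves}. The other values of $h$ follow by continuity.

{\bf Step 3: blow-ups.} Let $r_j\to0$ be such that
\begin{align}\label{eq:doubling}
M(\lambda r_j)\leqslant C\lambda^\gamma M(r_j),\qquad\lambda\geqslant1,
\end{align}
with $C$ independent of $j$. We show that a subsequence of $f_j=\s(r_j\,\cdot)/M(r_j)$ converges locally uniformly to a polynomial of degree less than $N$.

We have $0\leqslant f_j(\xi)\leqslant C(1+\|\xi\|)^\gamma$. Let $\xi_j,\eta_j$ be bounded sequences in $\R^d$. Along a subsequence, $f_j(\xi_j+l\eta_j)\to c_l$ for all $l\in\Z$, with $c_l=O((1+|l|)^\gamma)$. Apply \eqref{eq:transfer} with $u=r_j\xi_j$, $h=r_j\eta_j$ and $n=n_j\to\infty$ slowly. This gives $\sum_l\phi_l\overline{\psi_l}c_l=0$ for all smooth $\phi,\psi$ with disjoint supports. So the distribution $\sum_lc_le^{ilt}$ on $\T$ is supported by $\{0\}$, and $c_l$ is a polynomial in $l$, of degree less than $N$. Since $\xi_j,\eta_j$ were arbitrary,
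\begin{align}\label{eq:differences}
\sum_{l=0}^N(-1)^l\binom Nlf_j(\xi+l\eta)\to0\quad\text{locally uniformly in }(\xi,\eta).
\end{align}
Integrate \eqref{eq:differences} in $\eta$ against a smooth compactly supported probability density. This expresses $f_j$, up to $o(1)$, as the convolution of $f_j$ with a fixed test function. By the Arzel\`a--Ascoli theorem, a subsequence converges locally uniformly to a smooth function. By \eqref{eq:differences}, all directional derivatives of order $N$ of the limit vanish, which proves the claim.

{\bf Step 4: \eqref{eq:doubling} always holds.} Call $r$ {\it good} if $F(r)\geqslant F(r')$ for all $r'\geqslant r$. The function $F$ is continuous, and tends to $\infty$ at $0$ and to $0$ at $\infty$. So the good radii form a closed subset of $(0,\infty)$ accumulating at $0$, and they satisfy \eqref{eq:doubling} with $C=1$.

For polynomials $p$ of degree less than $N$ and $\theta\leqslant1$, we have $\max_{B_\theta}|p|\geqslant c\,\theta^{N-1}\max_{B_1}|p|$. Fix $\theta<1$ with $c\,\theta^{N-1}>\theta^\gamma$. By Step 3, $F(\theta r)>F(r)$ for every sufficiently small good $r$. The maximum of $F$ on $[\theta r,\infty)$ is then attained at a good radius $r'\in[\theta r,r)$.

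Given a small $t>0$, apply this to the least good radius $r\geqslant t$. We obtain a good $r'\in[\theta t,t)$, and
\[
M(\lambda t)\leqslant(\lambda t/r')^\gamma M(r')\leqslant\theta^{-\gamma}\lambda^\gamma M(t),\qquad\lambda\geqslant1.
\]
So Step 3 applies to every sequence $r_j\to0$.

{\bf Step 5: homogeneity.} Let $\pi_r$ be the orthogonal projection in $L^2(B_1)$ of $\s(r\,\cdot)$ onto the polynomials of degree less than $N$. By Steps 3 and 4,
\begin{align}\label{eq:pi}
\s(r\xi)=\pi_r(\xi)+o(M(r))\quad\text{uniformly on }B_1.
\end{align}
Let $m_i(r)$ be the supremum norm on $B_1$ of the homogeneous part of degree $i$ of $\pi_r$. The quantities $\sum_im_i(r)$, $M(r)$ and $M(r/2)$ are comparable, and \eqref{eq:pi} gives
\[
m_i(r/2)=2^{-i}m_i(r)+o(M(r)).
\]
For fixed $j$, the proportion $x_l=\sum_{i\leqslant j}m_i(2^{-l})\big/\sum_im_i(2^{-l})$ therefore satisfies
\[
x_{l+1}\geqslant\frac{2x_l}{1+x_l}-o(1).
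\]
The map $x\mapsto2x/(1+x)$ is increasing and lies strictly above the diagonal on $(0,1)$. Hence either $x_l\to0$ or $x_l\to1$. Let $j$ be the least index for which the limit is $1$. Then $m_i(2^{-l})=o(M(2^{-l}))$ for all $i\neq j$.

For $2^{-l-1}<r\leqslant2^{-l}$, \eqref{eq:pi} at radius $2^{-l}$ now gives \eqref{eq:poly-zero} with a homogeneous polynomial of degree $j$. Since $\s\geqslant0$ and $\s(0)=0$, the degree $j$ is even and non-zero. \qed

\subsection{Proof of Theorem \ref{thm:isolated}}\label{sec:prf-isolated}

The necessity is Theorem \ref{thm:local}. The sufficiency relies on a bilinear estimate for sequences with disjoint supports. Identify $\T^d$ with $[-\pi,\pi)^d$. For integers $k,R\geqslant1$ and a scalar sequence $a$ with finite support, put
\[
\|a\|_R^2=\int_{\T^d}\min(1,R\|\xi\|)^{2k+2}\,|\hat a(\xi)|^2\,d\xi.
\]

\begin{lemma}\label{lm:bilinear}
Let $G$ range over a bounded subset of $\mathcal C_c^\infty(B_1)$, with $|G(\eta)|\leqslant C_0\|\eta\|^{k+1}$. There are $C$ and $R_0$ such that, for $R\geqslant R_0$ and $a,b$ with disjoint finite supports,
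\[
\Big|\int_{\T^d}G(R\xi)\,\hat a(\xi)\overline{\hat b(\xi)}\,d\xi\Big|\leqslant C\|a\|_R\|b\|_R.
\]
\end{lemma}

\begin{proof}
The integral is the $\ell^2$ scalar product $\langle\mathcal Ka,b\rangle$, where $\mathcal K$ is the convolution with a kernel bounded by $C_NR^{-d}(1+|m|/R)^{-N}$ for every $N$. By the bound on $G$,
\begin{align}\label{eq:K}
\|\mathcal Ka\|_{\ell^2}\leqslant C\|a\|_R,\qquad\|\mathcal K^*b\|_{\ell^2}\leqslant C\|b\|_R.
\end{align}
Tile $\R^d$ by the cubes $\Delta=Rl+[0,R)^d$, $l\in\Z^d$. The distance between two cubes means the distance between their indices, and $\|\cdot\|_\Delta$ is the norm of $\ell^2(\Delta\cap\Z^d)$.

Write $a=a^\flat+a^\sharp$, where $\widehat{a^\flat}=\hat a\one_{B_{1/R}}$, and extend $a^\flat$ to $\R^d$ by its Fourier integral. Define
\[
\omega^a(\Delta)=\|a^\sharp\|_\Delta+R^{k+1+d/2}\sup_\Delta\|\nabla^{k+1}a^\flat\|.
\]
The Plancherel--P\'olya inequality gives $\sum_\Delta\omega^a(\Delta)^2\leqslant C\|a\|_R^2$. For $L\geqslant1$, let $\omega_L^a(\Delta)$ be the sum of $\omega^a$ over the cubes within distance $L$ of $\Delta$. Then $\sum_\Delta\omega_L^a(\Delta)^2\leqslant CL^{2d}\|a\|_R^2$.

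Suppose that $a$ vanishes on at least half of the integer points of $\Delta$. Let $p$ be the Taylor polynomial of degree $k$ of $a^\flat$ at the centre of $\Delta$. For $\Delta'$ at distance $L\geqslant1$ from $\Delta$, Taylor's formula gives
\[
\|a-p\|_\Delta\leqslant C\omega^a(\Delta),\qquad\|a-p\|_{\Delta'}\leqslant CL^{k+1}\omega_L^a(\Delta).
\]
For $R\geqslant R_0$, a polynomial of degree at most $k$ satisfies $|p|\geqslant c\sup_\Delta|p|$ on at least three quarters of the integer points of $\Delta$. This follows from the Remez inequality on the unit cube and the uniform Lipschitz bound on normalised polynomials. Restricting the first estimate to the points where $a=0$, we get $\|p\|_\Delta\leqslant C\omega^a(\Delta)$, hence $\|p\|_{\Delta'}\leqslant CL^k\omega^a(\Delta)$. Therefore
\begin{align}\label{eq:remez}
\|a\|_\Delta\leqslant C\omega^a(\Delta),\qquad\|a\|_{\Delta'}\leqslant CL^{k+1}\omega_L^a(\Delta).
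\end{align}

Let $U$ be the union of the cubes on which $a$ vanishes at half of the integer points or more, and let $V$ be the union of the others. On each cube of $V$, it is $b$ that vanishes at half of the integer points or more. By \eqref{eq:remez},
\[
\|a\one_U\|_{\ell^2}\leqslant C\|a\|_R,\qquad\|b\one_V\|_{\ell^2}\leqslant C\|b\|_R.
\]
We now expand
\[
\langle\mathcal Ka,b\rangle=\langle a\one_U,\mathcal K^*b\rangle+\langle\mathcal Ka,b\one_V\rangle-\langle\mathcal K(a\one_U),b\one_V\rangle+\langle\mathcal K(a\one_V),b\one_U\rangle.
\]
The first three terms are $O(\|a\|_R\|b\|_R)$, by \eqref{eq:K} and the boundedness of $\mathcal K$ on $\ell^2$. In the last one, two cubes $\Delta\subset U$ and $\Delta'\subset V$ at distance $L$ contribute at most
\[
C_NL^{-N}\|a\|_{\Delta'}\|b\|_\Delta\leqslant C_NL^{2k+2-N}\,\omega_L^a(\Delta)\,\omega_L^b(\Delta'),
\]
by \eqref{eq:remez} for $a$ and for $b$. Each cube has $O(L^d)$ partners at distance $L$. By the Cauchy--Schwarz inequality, the total is at most $C_N\sum_LL^{2k+2+3d-N}\|a\|_R\|b\|_R$, and we take $N$ large.
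\end{proof}

Assume now that each zero $z$ is round and polynomial of order $2k_z$. Write $M_{z,j}=M_z(2^{-j})$, and let $p_{z,j}$ be the polynomial of \eqref{eq:poly-zero} at radius $2^{-j}$. By \eqref{eq:rv}, there is $J_0$ such that
\begin{align}\label{eq:ratio}
2^{-2k_z-1}\leqslant M_{z,j+1}/M_{z,j}\leqslant1/2,\qquad j\geqslant J_0.
\end{align}
Summing two geometric series, we deduce that for all $\xi$,
\begin{align}\label{eq:sum}
\sum_{j\geqslant J_0}M_{z,j}\min(1,2^j\|\xi\|)^{2k_z+2}\leqslant CM_z(\|\xi\|).
\end{align}
Fix an integer $K>\max_zk_z$, and define the trigonometric polynomials
\[
t_z(u)=\Big(\sum_i\big(1-\cos(u_i-z_i)\big)\Big)^K,\qquad W=\prod_zt_z,\qquad W_z=\prod_{z'\neq z}t_{z'}.
\]
By \eqref{eq:ratio} and roundness, $t_z\leqslant C\s$ near $z$. Since $\s$ is positive away from its zeros, it follows that on the whole torus
\begin{align}\label{eq:W}
W\leqslant C\s,\qquad M_z(\|\xi\|)\,W_z(z+\xi)^2\leqslant C\s(z+\xi).
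\end{align}

Let $\eps>0$. The constants $C$ below do not depend on $\eps$. Choose $J\geqslant J_0$ so large that $2^J\geqslant R_0$, the balls $z+B_{2^{-J}}$ are disjoint, and
\[
|\s(z+\xi)-p_{z,j}(\xi)|\leqslant\eps M_{z,j},\qquad\|\xi\|\leqslant2^{-j},\ j\geqslant J.
\]
Let $\chi$ be smooth, radial and non-increasing, equal to $1$ on $B_{1/4}$ and to $0$ outside $B_{1/2}$. Put $\chi_j=\chi(2^j\cdot)$. The function $\chi_j-\chi_{j+1}$ is non-negative and supported in $\{2^{-j-3}\leqslant\|\xi\|\leqslant2^{-j-1}\}$, where $M_{z,j}\leqslant C\s(z+\xi)$. So, up to an error bounded by $C\eps\,\s(z+\xi)$, the function $\s(z+\xi)\chi_J(\xi)$ equals
\[
\sum_{j\geqslant J}p_{z,j}(\chi_j-\chi_{j+1})=p_{z,J}\chi_J+\sum_{j>J}g_{z,j},\qquad g_{z,j}:=(p_{z,j}-p_{z,j-1})\chi_j.
\]
The last series converges uniformly. Define
\[
\s_0(u)=\s(u)\Big(1-\sum_z\chi_J(u-z)\Big)+\sum_z(p_{z,J}\chi_J)(u-z).
\]
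This function is continuous, and is a polynomial near each zero. Let $P_0$ be a trigonometric polynomial with the same Taylor expansion of order $2K$ as $\s_0$ at every zero. Then $(\s_0-P_0)/W$ extends continuously to $\T^d$, and we approximate it within $\eps$ by a trigonometric polynomial $P_1$. With $P=P_0+WP_1$, \eqref{eq:W} yields
\begin{align}\label{eq:decomp}
\s(u)=P(u)+\sum_z\sum_{j>J}g_{z,j}(u-z)+e(u),\qquad|e|\leqslant C\eps\,\s.
\end{align}

Let $a,b$ have supports at distance at least $n$, where $n$ exceeds the degree of $P$ and twice the degrees of the $W_z$. In the decomposition of $Q(a,b)$ given by \eqref{eq:decomp}, $P$ contributes $0$, and $e$ contributes at most $C\eps\|a\|_\s\|b\|_\s$.

Fix $z$, and define $a',b'$ by $\widehat{a'}(\xi)=(W_z\hat a)(z+\xi)$ and $\widehat{b'}(\xi)=(W_z\hat b)(z+\xi)$. Their supports are disjoint. The polynomial $p_{z,j}-p_{z,j-1}$ is homogeneous of degree $2k_z\geqslant k_z+1$, and it is bounded by $C\eps M_{z,j}$ on $B_{2^{-j}}$. As $W_z(z)>0$, we can write
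\[
g_{z,j}(\xi)=\eps\,M_{z,j}\,W_z(z+\xi)^2\,G_j(2^j\xi),
\]
where the $G_j$ satisfy the assumptions of Lemma \ref{lm:bilinear} with $k=k_z$, uniformly in $j$ and $\eps$. By that lemma and the Cauchy--Schwarz inequality, the total contribution of the $g_{z,j}$ is at most
\[
C\eps\Big(\sum_{j>J}M_{z,j}\|a'\|_{2^j}^2\Big)^{1/2}\Big(\sum_{j>J}M_{z,j}\|b'\|_{2^j}^2\Big)^{1/2}.
\]
By \eqref{eq:sum} and \eqref{eq:W}, this is at most $C\eps\|a\|_\s\|b\|_\s$. Summing over the finitely many zeros gives $\rho(n)\leqslant C\eps$, so $\s$ is mixing. \qed

\begin{thebibliography}{99}

\bibitem[Bradley(1992)]{Bra92}
R.~C. Bradley. On the spectral density and asymptotic normality of weakly dependent random fields. {\it J. Theoret. Probab.}, 5:355--373, 1992.

\bibitem[Bradley(1993)]{Bra93}
R.~C. Bradley. Equivalent mixing conditions for random fields. {\it Ann. Probab.}, 21:1921--1926, 1993.

\bibitem[Bradley(2005)]{Bra05}
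R.~C. Bradley. Basic properties of strong mixing conditions. A survey and some open questions. {\it Probab. Surv.}, 2:107--144, 2005.

\bibitem[Cheng(1992)]{Che92}
R.~Cheng. A strong mixing condition for second-order stationary random fields. {\it Studia Math.}, 101:139--153, 1992.

\bibitem[de Leeuw(1965)]{dL65}
K.~de Leeuw. On $L_p$ multipliers. {\it Ann. of Math.}, 81:364--379, 1965.

\bibitem[Helson and Sarason(1967)]{HS67}
H.~Helson and D.~Sarason. Past and future. {\it Math. Scand.}, 21:5--16, 1967.

\bibitem[Ibragimov and Rozanov(1978)]{IR78}
I.~A. Ibragimov and Yu.~A. Rozanov. {\it Gaussian Random Processes}. Springer, 1978.

\bibitem[Kolmogorov(1941)]{Kol41}
A.~N. Kolmogorov. Stationary sequences in Hilbert space. {\it Bull. Moscow State Univ. Math.}, 2(6):1--40, 1941.

\bibitem[Kolmogorov and Rozanov(1960)]{KR60}
A.~N. Kolmogorov and Yu.~A. Rozanov. On strong mixing conditions for stationary Gaussian processes. {\it Theory Probab. Appl.}, 5:204--208, 1960.

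\bibitem[Kovrijkine(2001)]{Kov01}
O.~Kovrijkine. Some results related to the Logvinenko--Sereda theorem. {\it Proc. Amer. Math. Soc.}, 129:3037--3047, 2001.

\bibitem[Lachi\`eze-Rey(2024)]{LR24}
R.~Lachi\`eze-Rey. Rigidity of random stationary measures and applications to point processes. arXiv preprint, 2024.

\bibitem[Peetre(1959)]{Pee59}
J.~Peetre. Une caract\'erisation abstraite des op\'erateurs diff\'erentiels. {\it Math. Scand.}, 7:211--218, 1959.

\bibitem[Rosenblatt(1956)]{Ros56}
M.~Rosenblatt. A central limit theorem and a strong mixing condition. {\it Proc. Nat. Acad. Sci. U.S.A.}, 42:43--47, 1956.

\bibitem[Rosenblatt(1972)]{Ros72}
M.~Rosenblatt. Central limit theorem for stationary processes. In {\it Proc. Sixth Berkeley Symp. Math. Statist. Probab.}, vol.~2, pages 551--561, 1972.

\bibitem[Rosenblatt(1985)]{Ros85}
M.~Rosenblatt. {\it Stationary Sequences and Random Fields}. Birkh\"auser, 1985.

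\bibitem[Rozanov(1967)]{Roz67}
Yu.~A. Rozanov. {\it Stationary Random Processes}. Holden-Day, 1967.

\bibitem[Sarason(1972)]{Sar72}
D.~Sarason. An addendum to ``Past and future''. {\it Math. Scand.}, 30:62--64, 1972.

\bibitem[Zhao(2026)]{Zhao26}
G.~Zhao. Stochastic operator algebras: intrinsic cumulant geometry. arXiv:2606.29292, 2026.

\end{thebibliography}

\end{document}
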